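\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sinks of all periods $q2^{n}$ in two weakly coupled quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two quadratic maps with a weak linear coupling form one of the simplest multistable systems. Stable orbits of all large periods $2^{n}$ were once announced for this system at the Feigenbaum point. The claim was later reduced to a finite number of orbits, which grows as the coupling decreases. After a short review of what is known about the periods of coexisting sinks, it is proved that the infinite sequence does exist, for every sufficiently small non-zero coupling, once the map parameter is allowed to move by an arbitrarily small amount. More is true: on a parameter set of positive Hausdorff dimension, and for every integer $q\geq1$, the number of sinks of period $q2^{n}$ tends to infinity with $n$.
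\end{abstract}

\section{Infinitely many sinks. Motivations.}

There are two reasons to return to the system of two linearly coupled quadratic maps. The first is its history. The system has two parameters, the nonlinearity $\mu$ and the coupling $c$. Carvalho, Vilela Mendes and Seixas \cite{CVS} and Vilela Mendes \cite{VM} stated that at the Feigenbaum point $\mu_{*}=1.401155\ldots$, for small $c$, it has stable orbits of all periods $2^{n}$ with $n>N$. Carvalho, Fernandez and Vilela Mendes \cite{CFV} corrected this statement. They observed that the implicit function argument does not keep the periods distinct. From a bifurcation analysis and numerical estimates they concluded that the number of stable orbits is arbitrarily large for small $c$, but finite for each fixed $c$. The question remains whether this system can have the announced sequence of sinks at a fixed weak coupling.

The second reason is more general. Homoclinic bifurcations produce infinitely many sinks, but the usual constructions do not prescribe their periods. It is not clear beforehand that a sequence as dense as $2^{n}$ can be obtained by adjusting a single parameter.

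Throughout, a \textit{sink} is a periodic orbit with all multipliers inside the unit circle, and \textit{period} means minimal period. A map is said to have \textit{property (S)} if, for every integer $q\geq1$, the number of its sinks of period $q2^{n}$ tends to infinity with $n$. I prove that, for every small $c\neq0$, the coupled system has property (S) at parameters $\mu$ slightly above $\mu_{*}$. The value $\mu=\mu_{*}$ itself is not covered, so there is no conflict with \cite{CFV}.

Sect.~2 reviews the known results and the origin of the tools. Sects.~3 and 4 contain preparatory results on the H\'{e}non map and on the quadratic map. Sect.~5 establishes property (S) for perturbations of a skew product. The main result, Theorem 3, is stated and proved in Sect.~6.

\section{Homoclinic tangencies. The periods of the sinks}

The general mechanism for infinitely many sinks is the following.

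\medskip
\textbf{Theorem} (Newhouse \cite{Newhouse}, Robinson \cite{Robinson}) Let a smooth one-parameter family of surface diffeomorphisms unfold generically a quadratic homoclinic tangency of an area-contracting saddle. Then there are nearby parameter intervals in which a residual set of maps has infinitely many sinks.
\medskip

Berger and De Simoi \cite{BDS} proved that these parameters have Hausdorff dimension at least $1/2$. Benedicks, Martens and Palmisano \cite{BMP} showed that infinitely many sinks persist along codimension-two laminations. Berger \cite{Berger} and Berger and Biebler \cite{BB} proved that the phenomenon is locally typical for generic smooth families. The last results rely on perturbing the family, and do not apply to a given polynomial system. In all these works each new period is taken large with respect to the previous ones.

Prescribed sequences of periods are known at special points of higher codimension. A globally resonant tangency, of codimension three or four, may be accompanied by sinks of all large periods \cite{MMS}. At the codimension-two critical point found numerically by Kuznetsov and Sataev \cite{KS} the periods are either $4^{n}$ or $2\cdot4^{n}$. The corresponding renormalization cycle has recently been shown to exist \cite{RPB}.

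With one parameter the difficulty is the following. A sink of period $P$ born near a tangency lives in a window that is exponentially thin in $P$. The next sink must be placed inside this window, which forces its period to exceed $P$ by a large factor. I overcome this by making each window supply a long string of consecutive powers of two. For this purpose the return map is brought close to a conservative H\'{e}non map, while its return time is kept exactly equal to a power of two.

Several of the tools are classical. The rescaling of return maps to quadratic and H\'{e}non maps goes back to Tedeschini-Lalli and Yorke \cite{TY} and, in one dimension, to \cite{DH} \cite{EE}. Balancing area-expanding against area-contracting saddles is an idea of Gonchenko, Shilnikov and Turaev \cite{GST} \cite{Turaev}. Persistent tangencies will come from a blender \cite{BD}, in the planar non-invertible form used in \cite{Berger}. Long orbits are described in Shilnikov's cross form, as in \cite{PY}. The use of orbits on which the two maps run out of phase comes from \cite{CVS} \cite{CFV}. To my knowledge the control of the periods, and its realization in the coupled system for every small $c$, are new.

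\section{The H\'{e}non map with small dissipation}

Weakly dissipative maps are known to have many sinks \cite{Feudel}. The version needed here follows from the argument of Birkhoff's fixed point theorem \cite{SM}. Let
\[
H_{M,B}(x,y)=(M-x^{2}-By,\;x),\qquad \det DH_{M,B}=B .
\]

\textbf{Theorem 1} There is an integer-valued function $K(p)\geq0$, with $K(q2^{i})\rightarrow\infty$ as $i\rightarrow\infty$ for every $q$, that has the following property. For every $R$ there are $M$ and $B\in(0,1)$ such that $H_{M,B}$ has at least $K(p)$ sinks of period $p$ for every $p\leq R$.

\textbf{Proof}:

The points of period dividing $p$ solve $x_{j}^{2}=M-x_{j+1}-Bx_{j-1}$, $j\in\mathbb{Z}/p\mathbb{Z}$. The leading terms being $x_j^2$, this system has $2^{p}$ complex solutions, with multiplicity, for every $(M,B)$. The product of $\det(DH^{p}-I)$ over the solutions is a polynomial in $(M,B)$. It is non-zero for $B=0$ and $M$ large, when all cycles of the quadratic map are repelling. Hence, for a dense set of real $(M,B)$, no point of period at most $R$ makes any of these determinants vanish for $p\leq R$.

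For $B=1$ and $M=\cos^{2}\alpha-2\cos\alpha$ there is a fixed point with multipliers $e^{\pm i\alpha}$. Away from the strong resonances its first Birkhoff coefficient $\tau$ vanishes only for $\cos\alpha=-1/4$ \cite{DMS}. Fix $\alpha/2\pi$ irrational with $\tau\neq0$, and take action-angle coordinates that normalize the map to high order. Write the action as $\varrho/p$, with $\varrho$ in a compact interval $A\subset(0,\infty)$. In the variables $(\vartheta,\varrho)$ the normal form has derivative $I+O(1/p)$ and the remainder is $O(p^{-2})$ in $C^{1}$. Therefore, in $C^1$ as $p\rightarrow\infty$,
\begin{equation}
H^{p}(\vartheta,\varrho)=(\vartheta+p\alpha+\tau\varrho,\;\varrho)+o(1).
\label{twist}
\end{equation}

Given $k$, take $A$ so long that, for each $p=q2^{i}$ with $q\leq k$, there are $k$ integers $m\equiv1\pmod{2q}$ for which $(2\pi m-p\alpha)/\tau$ lies in $A$, at distance at least $1$ from its ends. These $m$ are prime to $p$. If $i$ exceeds some $i_{k}\geq k$, then for each $m$ the points whose angle advances by exactly $2\pi m$ under $H^{p}$ form a closed graph over $\vartheta$. Let $\delta(\vartheta)$ be their displacement in $\varrho$. It has zero mean, by area preservation. It is not identically zero, because $H^{p}$ has finitely many fixed points. So $\delta$ takes both signs. Define $K(p)$ as the largest $k$ for which $p$ is covered by this construction, or $0$ if there is none.

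For $p\leq R$ only finitely many graphs are involved. Perturb $(M,B)$ into the dense set above, with $B<1$. The graphs persist and each $\delta$ still takes both signs. At a zero of $\delta$,
\[
\det(DH^{p}-I)=-(\tau+o(1))\,\delta^{\prime}(\vartheta).
\]
The zeros are therefore simple, and at one of them this determinant is positive. There the trace of $DH^{p}$ is close to $2$, by (\ref{twist}), and $\det DH^{p}=B^{p}\in(0,1)$. The orbit is a sink. Its rotation number is $m/p$, so its period is $p$ and different $m$ give different sinks. $\Box$

\section{Inverse branches of the quadratic map}

Let $f_{a}(x)=a-x^{2}$ and $D_{j}=(f_{a}^{j-1})^{\prime}(a)$ for $j\geq1$. Two known facts will be used.

(i) There are \textit{band-merging} parameters $2=\hat a_{0}>\hat a_{1}>\cdots$, converging to $\mu_{*}$, such that at $\hat a_{m}$ the map $g=f^{2^{m}}$ is conjugate, on an interval symmetric about $0$, to the full tent map \cite{MS}.

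(ii) If $f_{a}^{T}(0)$ is a repelling periodic point, with continuation $y(a)$, then \cite{DH} \cite{Levin}
\begin{equation}
\frac{d}{da}\left(f_{a}^{T}(0)-y(a)\right)=D_{T}Q,\qquad Q=\sum_{j\geq1}\frac{1}{D_{j}}\neq0 .
\label{trans}
\end{equation}
Consequently, if real-analytic functions $y_{n}$ converge to $y$ uniformly on a complex neighborhood, the equation $f_{a}^{T}(0)=y_{n}(a)$ has a real solution at distance $O(\sup|y_{n}-y|)$. I shall say that the critical point is \textit{moved} to $y_{n}$.

Fix a disc $\mathbb{D}=\{|x|<r\}$ and let $I=[-r,r]$. A \textit{letter} of duration $\ell$ is a real inverse branch $\phi$ of $f_{a}^{\ell}$, holomorphic near $\overline{\mathbb{D}}$, with $\phi(\overline{\mathbb{D}})\subset\mathbb{D}$. Letters continue analytically to nearby parameters. By the chain rule the points $f^{j}(\phi(x))$, $0\leq j<\ell$, stay away from $0$. If $\phi$ is a letter so is $-\phi$, and their images are disjoint.

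\medskip
\textbf{Lemma 1} Let $\hat a$ be a band-merging parameter and let $\overline{\mathbb{D}}$ be disjoint from the orbit of its critical value.

(a) There is a letter $\phi$ with $|\phi^{\prime}|<1/4$ whose duration $\ell\geq2$ is a power of two.

(b) For any such $\phi$ and any $\epsilon>0$ there is a parameter $a<2$, with $|a-\hat a|<\epsilon$, at which the following holds. The critical point lands on the fixed point $x_{+}$ of $\phi$ at a time $T$, and there is a letter $\phi_{s}$ of duration $\ell_{s}$ with $|\phi_{s}^{\prime}|>e^{-\epsilon\ell_{s}}$. Both $T$ and $\ell_{s}$ are multiples of $\ell$.

\textbf{Proof}:

The intervals of monotonicity of $g^{n}$ shrink as $n\rightarrow\infty$, and the inverse branches are univalent on a disc larger than $\mathbb{D}$. Taking $n$ a large power of two, Koebe's distortion theorem gives (a).

For a letter $\psi$ let $x_{\psi}$ be its fixed point, $\rho_{\psi}=\psi^{\prime}(x_{\psi})$, $\ell_\psi$ its duration, and $\chi(\psi)=\ell_{\psi}^{-1}\max\log(1/|\psi^{\prime}|)$. Start with the decreasing one of $\pm\phi$ as $\psi$. At $\hat a$ the point $g^{2}(0)$ is a repelling fixed point of $g$, and it is the limit of a sequence of successive $g$-preimages of $x_{\psi}$. Moving the critical point to a suitable one of them, we get $f^{T}(0)=x_{\psi}$ with $\ell\mid T$.

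Suppose now that $f^{T}(0)=x_{\psi}$ for some decreasing letter $\psi$, with $\ell$ dividing $T$ and $\ell_{\psi}$. One of the two sets $\pm\phi(\overline{\mathbb{D}})$ does not contain $x_{\psi}$. Its image under $\psi^{k}$ is at distance of order $|\rho_{\psi}|^{k}$ from $x_{\psi}$. For $k$ of the right parity, its real points lie on the side covered by the fold $f^{T}(x)=x_{\psi}-D_{T}x^{2}+\cdots$. Composing $\psi^{k}\circ(\pm\phi)$ with an inverse branch of the fold gives a letter $\tilde\psi$ of duration $T+k\ell_{\psi}+\ell$, whose derivative is of order $|\rho_{\psi}|^{k/2}$. For large $k$, $\chi(\tilde\psi)<0.6\,\chi(\psi)$. After a change of sign $\tilde\psi$ is decreasing. Move the critical point to $\psi^{n}(x_{\tilde\psi})$, with $n$ large, and repeat with $\tilde\psi$.

The moves are as small as we wish, and finitely many of them produce a letter $\phi_{s}$ with $\chi(\phi_{s})<\epsilon$. A last move to $\phi_{s}^{n}(x_{+})$ proves (b). One has $a<2$ because the critical orbit is bounded and returns to $\mathbb{D}$. $\Box$
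\medskip

The letters $\phi$, $-\phi$ and $\phi_{s}$ will be written $+$, $-$ and $s$. For a word $w=w_{1}\cdots w_{n}$ let $\phi_{w}=\phi_{w_{1}}\circ\cdots\circ\phi_{w_{n}}$ and $L(w)=-\log|\phi_{w}^{\prime}(0)|$. The duration of $w$ is the sum of the durations of its letters. Letters are uniform contractions in the Poincar\'{e} metric of $\mathbb{D}$, so the maps $\phi_{w}$ have uniformly bounded distortion. Put $\rho=\phi^{\prime}(x_{+})$, and let $h$ be the Koenigs function on $\mathbb D$, with $h\circ\phi=\rho h$ and $h^{\prime}(x_{+})=1$.

The two words
\[
b^{1}=+^{N}\,-\,+^{k}\,-\,+^{2N},\qquad b^{0}=+^{N}\,-\,+^{k+N}\,-\,+^{N}
\]
have the same duration and the same number of letters $-$. The next lemma says that they differ slightly in expansion. Its proof uses the Poincar\'{e} function, in the spirit of the rigidity theorems for linear repellers \cite{JX}.

\medskip
\textbf{Lemma 2} As $N\rightarrow\infty$, $L(w^{\prime}b^{1}w^{\prime\prime})-L(w^{\prime}b^{0}w^{\prime\prime})$ converges, uniformly in the words $w^{\prime}$ and $w^{\prime\prime}$, to a real-analytic function $e_{k}(a)$. For $1<a<2$, $e_{k}(a)$ is non-zero for large $k$ and tends to $0$. On any interval of such parameters, two of the functions $e_{k}$ are linearly independent.

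\textbf{Proof}:

In the coordinate $h$ the letter $+$ is multiplication by $\rho$ and the letter $-$ is $\Theta=h\circ(-\phi)\circ h^{-1}$, with $\Theta(0)\neq0$. The chain rule gives the convergence, with
\[
e_{k}=\log|\Theta^{\prime}(0)|-\log|\Theta^{\prime}(\rho^{k}\Theta(0))| .
\]

Suppose that $\Theta$ is affine. By analytic continuation $h(-x)$ is then an affine function of $h(x)$. The inverse of $h$ extends to an entire function $\mathcal{P}$ with $\mathcal{P}(z/\rho)=f^{\ell}(\mathcal{P}(z))$, and $-\mathcal{P}$ is the composition of $\mathcal{P}$ with an invertible affine map. So the set of critical values of $\mathcal{P}$ is symmetric about $0$. This set lies in the orbit of the critical value of $f$, hence in $[a-a^{2},a]$. It contains $a$, because by Picard's theorem $\mathcal{P}$ takes as a value one of the zeros of $f^{\ell-1}$. Thus $-a\geq a-a^{2}$, which contradicts $a<2$.

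Therefore $\Theta^{\prime}$ is not constant, $e_{k}\neq0$ for large $k$, and $e_{k+1}/e_{k}\rightarrow\rho^{j}$ for some integer $j=j(a)\geq1$. If the $e_{k}$ were all proportional, $\rho(a)^{j(a)}$ would be independent of $a$, and by continuity $\rho$ would be constant. This is impossible, since the multipliers of the quadratic family are algebraic functions of $a$ that tend to infinity with $a$. $\Box$
\medskip

It is now possible to prescribe both the duration and the expansion of a word. Consider words $w^{\prime}vw^{\prime\prime}$ of a given large duration, with $w^{\prime}$ and $w^{\prime\prime}$ prescribed. Let $v$ consist of one letter $\pm$, of $m$ copies each of $b^{0}$ and $b^{1}$, and of a run $s^{i}+^{j}$ that fills the remaining time. Raising $i$ by one, at the expense of $j$, changes $L$ by a bounded amount. So $L$ can be brought within a bounded distance of any value between the two extremes, $i=0$ and $i$ maximal. The single letter $\pm$ then selects the sign of the derivative, again at bounded cost. Finally, turning copies of $b^{0}$ into $b^{1}$, or conversely, moves $L$ in either direction by steps of size between $|e_{k}|/2$ and $2|e_{k}|$. This changes neither the sign nor the duration. With $k$, $N$ and $m$ large, but independent of the duration, the desired value is reached with any prescribed accuracy. I call this procedure \textit{tuning}.

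\section{Perturbations of a skew product}

For a constant $d$, let $\lambda(t)=1-\sqrt{1+4(t-d)}$. This is the multiplier of the fixed point $-\lambda(t)/2$ of $f_{t-d}$. Consider the family
\[
\Phi_{t}^{0}(X,Z)=(t-X^{2},\;\lambda(t)Z+X).
\]
In it $Z$ does not act on $X$. The next theorem shows that a feedback of any small strength creates the sinks we want.

\medskip
\textbf{Theorem 2} There are positive numbers $d,a_{1},\varepsilon,d_{0}$ and a complex polydisc $\Omega$ centered at $(X,Z,t)=(0,0,a_{1})$, with $\lambda$ holomorphic and $0<|\lambda|<1$ on $\overline{\Omega}$, such that the following holds. Let $\Phi_{t}(X,Z)=(\bar X,\bar Z)$ be holomorphic on $\Omega$ and real at real points. Suppose that on $\Omega$, for some real $\beta\neq0$,
\begin{equation}
|\Phi-\Phi^{0}|<\varepsilon,\qquad\left|\beta^{-1}\partial_{Z}\bar X-\lambda(t)\right|<\varepsilon .
\label{hyp}
\end{equation}
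Then there is an interval $\mathcal{T}$, every subinterval of which contains a set of Hausdorff dimension at least $d_{0}$ of parameters for which $\Phi_{t}$ has property (S).

\textbf{Proof}:

The proof has five steps. The first three produce a homoclinic or heteroclinic tangency for every $t$ in an interval. The fourth turns each tangency into a window with many sinks, and the fifth nests the windows. Closeness of holomorphic maps implies closeness of their derivatives on smaller domains, and this is used without comment. In particular $\beta\rightarrow0$ as $\varepsilon\rightarrow0$.

\medskip
\textit{First step}: Choice of the constants

Apply Lemma 1(a) at $\hat a=2$ with $r=1/10$, and choose the sign so that $\phi<0$ on $I$. For the moment let $\lambda\in(0,1)$ be a constant. Along the letter $\pm$, the map $(f(X),\lambda Z+X)$ transforms a graph $Z=u(X)$ into
\[
(\mathcal{G}_{\pm}u)(X)=\lambda^{\ell}u(\pm\phi(X))+\sum_{j=1}^{\ell}\lambda^{j-1}f^{\ell-j}(\pm\phi(X)).
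\]
A left-infinite sequence $\omega$ of signs determines a backward orbit $X_{-j}$ of $X$ and an unstable graph $u_{\omega}(X)=\sum_{j\geq1}\lambda^{j-1}X_{-j}$. At $a=2$ the Chebyshev conjugacy gives $|(f^{j})^{\prime}(X_{-j})|\geq2^{j}\sqrt{1-X^{2}/4}$, while $|f^{\prime}(X_{-1})|=2\sqrt{2-X}$. On $I$ the first term of $u_\omega'$ is thus at most $0.363$ and the others add up to at most $0.501$. With room to spare,
\begin{equation}
|u_{\omega}^{\prime}|<0.9 .
\label{slope}
\end{equation}

Let $u_{*}$ be the graph of the constant sequence $+$. For any constant $C$,
\[
\mathcal{G}_{+}(u_{*}+C)=u_{*}+\lambda^{\ell}C,\qquad\mathcal{G}_{-}(u_{*}+C)=u_{*}+\lambda^{\ell}C+\delta ,
\]
where $\delta(X)=\lambda^{\ell-1}\int_{\phi(X)}^{-\phi(X)}(1+\lambda u_{*}^{\prime})\,dx$. By (\ref{slope}), $\delta<1$ on $I$, and $\delta$ has a positive lower bound as $\lambda\rightarrow1$. Fix $\lambda$ so that $\lambda^{\ell}>1/2$ and $3(1-\lambda^{\ell})<\min\delta$. Then the graphs $\underline{u}=u_{*}+1$ and $\overline{u}=u_{*}+3$ satisfy, on $I$,
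\begin{equation}
\mathcal{G}_{+}\underline{u}<\underline{u},\qquad\mathcal{G}_{-}\overline{u}>\overline{u},\qquad\mathcal{G}_{-}\underline{u}<\mathcal{G}_{+}\overline{u}.
\label{blender}
\end{equation}
These two graphs are now kept fixed.

Lemma 1(b) gives a parameter $a_{1}$, so close to $2$ that (\ref{slope}) and (\ref{blender}) persist, and a letter $s$ with $|\phi_{s}^{\prime}|>\lambda^{\ell_{s}}$. The Jacobian along a letter is $\lambda^{\ell_{i}}/\phi_{i}^{\prime}$. So the letters $\pm$ expand area and $s$ contracts it. The zeros of a non-trivial power series being isolated, a slight change of $\lambda$ to $\lambda_{1}$ also ensures that, at $a_{1}$,
\begin{equation}
\sum_{j\geq1}\lambda_{1}^{j}/D_{j}\neq0 .
\label{series}
\end{equation}
Put $d=a_{1}+\lambda_{1}/2-\lambda_{1}^{2}/4>0$, so that $\lambda(a_{1})=\lambda_{1}$. Let $\mathbb{E}$ be the disc $|Z|<R_{0}=10/(1-\lambda_{1})$. Let $\Omega$ have radius $4$ in $X$, radius $R_{0}+1$ in $Z$, and a small radius in $t$.

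\medskip
\textit{Second step}: Words of the perturbed map

For small $\varepsilon$ the implicit function theorem expresses the passage $(X_{0},Z_{0})\mapsto(X_{1},Z_{1})$ along each letter $i$ in cross form,
\[
X_{0}=\mathcal{A}_{i}(X_{1},Z_{0}),\qquad Z_{1}=\mathcal{B}_{i}(X_{1},Z_{0}).
\]
The map $(\mathcal{A}_{i},\mathcal{B}_{i})$ is close to the unperturbed one and sends $\mathbb{D}\times\mathbb{E}$ into a fixed compact subset of itself. By the Schwarz lemma it contracts the maximum of the two Poincar\'{e} metrics by a factor $\kappa<1$ independent of $\Phi$.

For a word $w$ of $n$ letters, the equations $X_{k-1}=\mathcal{A}_{w_{k}}(X_{k},Z_{k-1})$, $Z_{k}=\mathcal{B}_{w_{k}}(X_{k},Z_{k-1})$ therefore have a unique solution with prescribed $X_{n}$ and $Z_{0}$. It is holomorphic in these data and in $t$. Write $X_{0}=\mathcal{A}_{w}(X_{n},Z_{0})$ and $Z_{n}=\mathcal{B}_{w}(X_{n},Z_{0})$.

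Where two solutions use the same letters, their distance at a site is at most $\kappa$ times the larger of their distances at the two neighboring sites. Hence \textit{two solutions that use the same letters within $j$ sites of a given site differ there by $O(\kappa^{j})$.} This has three consequences.

(1) There are a stable graph $X=\zeta(Z)$ for the sequence $+^{\infty}$, and unstable graphs $Z=u_{\omega}(X)$. If $w$ begins with $+^{n}$ and ends with the last $n$ letters of $\omega$, then
\begin{equation}
\mathcal{A}_{w}(X,Z)=\zeta(Z)+O(\kappa^{n}),\qquad\mathcal{B}_{w}(X,Z)=u_{\omega}(X)+O(\kappa^{n}).
\label{leaves}
\end{equation}
These graphs tend to the unperturbed ones as $\varepsilon\rightarrow0$, uniformly in $\omega$. So (\ref{slope}) still holds near $X=0$.

(2) The Jacobian along $w$ is $\mathrm{Jac}(w)=\partial_{Z}\mathcal{B}_{w}/\partial_{X}\mathcal{A}_{w}$. It is the product of the Jacobians of the letters, each of which has constant sign at real points. Replacing a subword of bounded length changes $\log|\mathrm{Jac}(w)|$ by a bounded amount.

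(3) The change of $\log|\mathrm{Jac}(w)|$ caused by replacing $b^{0}$ with $b^{1}$ converges as $N\rightarrow\infty$, uniformly in the rest of the word, in the data and in $\Phi$. The limit $\tilde e_{k}(t)$ is real-analytic and tends to $e_{k}(t)$ as $\varepsilon\rightarrow0$. By Lemma 2 there are fixed $k,k^{\prime}$ such that $\tilde e_{k}$ and $\tilde e_{k^{\prime}}$ are linearly independent for all small $\varepsilon$.

Two more remarks are needed. First, the graph transforms $\mathcal{G}_{\pm}$ of $\Phi$ act on the holomorphic functions $u:\mathbb{D}\rightarrow\mathbb{E}$ that are real on the real axis, and they still satisfy (\ref{blender}). They preserve order, because a variation of $u$ is multiplied by $\partial_{Z}\mathcal{B}_{\pm}/(1-u^{\prime}\partial_{Z}\mathcal{A}_{\pm})>0$.

Second, (\ref{hyp}) gives $\partial_{Z}\mathcal{A}_{+}=O(\beta)$. Differentiate the invariance relation $\zeta(Z_{0})=\mathcal{A}_{+}(\zeta(Z_{1}),Z_{0})$, where $|\partial_{X}\mathcal{A}_{+}|<1/3$ and $|dZ_{1}/dZ_{0}|<3/2$. One obtains $|\zeta^{\prime}|\leq C_{0}|\beta|$, with $C_{0}$ independent of $\Phi$.

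\medskip
\textit{Third step}: A tangency for every $t$ in an interval

The landing time $T$ may be increased by any multiple of $\ell$, and $|D_{T}|\rightarrow\infty$. By (\ref{series}) we may assume that $|D_{T}\sum_{j\leq T}\lambda_{1}^{j}/D_{j}|>2C_{0}$. On $\{|X|<r^{\prime}\}\times\mathbb{E}$, with $r^{\prime}$ small, define
\[
G=(G_{1},G_{2})=\Phi^{T},\qquad\Psi=G_{1}-\zeta(G_{2}).
\]
As $\varepsilon\rightarrow0$, $\Psi$ tends to $f_{t}^{T}(X)-x_{+}(t)$. At $(0,a_{1})$ this function has a non-degenerate critical point in $X$ and, by (\ref{trans}), a simple zero in $t$.

Follow the vector $\partial_{Z}$ along the orbit. By (\ref{hyp}), the $j$-th step adds $\beta(\lambda^{j}+o(1))$ to its $X$ component, and this contribution is then multiplied by approximately $D_{T}/D_{j}$. So $\beta^{-1}\partial_{Z}G_{1}$ is close to $D_{T}\sum_{j\leq T}\lambda_{1}^{j}/D_{j}$. Also $\partial_{X}G_{2}$ and $\partial_{Z}G_{2}$ are close to $\lambda_{1}^{T-1}$ and $\lambda_{1}^{T}$. Take $r^{\prime}$, the radius of $\Omega$ in $t$, and then $\varepsilon$, small enough. Using (\ref{slope}) and the bound on $\zeta'$ we get, at real points and uniformly in $\omega$,
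\begin{equation}
|\partial_{Z}\Psi|\asymp|\beta|,\qquad\partial_{X}G_{2}+u_{\omega}^{\prime}\,\partial_{Z}G_{2}\asymp1 .
\label{nondeg}
\end{equation}
From now on $\varepsilon$ and $\Phi$ are fixed, and constants may depend on $\beta$.

For a real graph $u$, the function $X\mapsto\Psi(X,u(X))$ has a unique critical point near $0$, which is an extremum. Let $V(u,t)$ be its critical value. By (\ref{nondeg}), $V$ is strictly monotone in $u$. Suppose it is increasing; otherwise reverse the inequalities for $V$ below. Each of $V(\underline{u},\cdot)$ and $V(\overline{u},\cdot)$ has a simple zero near $a_{1}$, and the two zeros are distinct. Let $\mathcal{T}$ be the open interval between them. For $t\in\mathcal{T}$ the inequalities
\[
V(\mathcal{G}_{w}\underline{u},t)\leq0\leq V(\mathcal{G}_{w}\overline{u},t)
\]
hold for the empty word. If they hold for $w$, then by (\ref{blender}) and monotonicity they hold for at least one of the words $+w$ and $-w$. Indeed the two new intervals of values overlap and their union contains the old one. Passing to the limit, for each $t\in\mathcal{T}$ there is a sequence $\omega$ with $V(u_{\omega},t)=0$.

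Moreover $\partial_{t}[V(u_{\omega},t)]=\partial_{t}\Psi+O(\beta)$ is bounded away from zero, uniformly in $\omega$.

\medskip
\textit{Fourth step}: Windows

I claim that there is $\gamma>0$, depending only on the choices of the first step, with the following property.

\textit{For every $R$ there is a finite set $\mathcal{E}_{R}$ such that, if $\mathcal{K}\subset\mathcal{T}\setminus\mathcal{E}_{R}$ is compact, $t_{0}\in\mathcal{K}$, and $P\geq P_{0}(R,\mathcal{K})$ is a power of two, then the $e^{-\gamma P}$-neighborhood of $t_{0}$ contains an interval of length $e^{-5P}$ on which $\Phi_{t}$ has at least $K(p)$ sinks of period $pP$ for every $p\leq R$.}

Let $(M_{R},B_{R})$ be given by Theorem 1. Its sinks persist for all maps that are $C^{1}$-close to $H_{M_{R},B_{R}}$ on a large disc. Take $\omega$ with $V(u_{\omega},t_{0})=0$. Consider words
\[
w=+^{n}\;v\;\omega_{-n}\cdots\omega_{-1},\qquad n=\lfloor\nu P\rfloor ,
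\]
of duration $P-T$. The constant $\nu>0$ is so small that the two extremes of the tuning procedure give an exponentially large and an exponentially small value of $|\mathrm{Jac}(w)|$. It depends only on the Jacobians and durations of the three letters.

Use coordinates $(X,Y)$ defined by $Z=\mathcal{B}_{w}(X,Y)$, and let $(g_{1},g_{2})=G(X,\mathcal{B}_{w}(X,Y))$. The return map $\Phi^{P}:(X,Y)\mapsto(\bar X,\bar Y)$, along the fold and then along $w$, is given by
\[
W(X,Y,\bar X):=g_{1}-\mathcal{A}_{w}(\bar X,g_{2})=0,\qquad\bar Y=g_{2}(X,Y).
\]
By (\ref{leaves}), $W=\Psi(X,u_{\omega}(X))+O(\kappa^{n})$ and $g_{2}=G_{2}(X,u_{\omega}(X))+O(\kappa^{n})$ on a fixed complex domain. So the equations $W_{X}(X,Y,X)=0$ and $Y=g_{2}(X,Y)$, where $W_X$ is the derivative in the first argument, have a solution $(X_{w},Y_{w})(t)$. The function $V_{w}(t)=W(X_{w},Y_{w},X_{w})$ is $O(\kappa^{n})$-close in $C^{1}$ to $V(u_{\omega},t)$. It has a zero $t_{w}=t_{0}+O(\kappa^{n})$.

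Let $A=\partial_{X}\mathcal{A}_{w}$ at $(X_{w},Y_{w},t_{w})$. Along the orbits considered $\|D\Phi\|\leq10$, so $10^{-P}\leq|A|=O(\kappa^{n})$. The holomorphic functions $\partial_{X}\mathcal{A}_{w}$ and $\partial_{Z}\mathcal{B}_{w}$ do not vanish, and the logarithms of their moduli are $O(P)$. These logarithms are pluriharmonic, so their gradients are $O(P)$ too. Hence both functions, and their quotient $\mathrm{Jac}(w)$, are constant up to a factor $1+o(1)$ over distances $O(\kappa^{n})$ in $(X,Y,t)$.

Let $\Gamma=-\partial_{Z}\Psi\cdot(\partial_{X}G_{2}+u_{\omega}^{\prime}\partial_{Z}G_{2})$ at the tangency for $t_{0}$. By (\ref{nondeg}), $|\Gamma|$ is bounded above and below uniformly in $t_{0}$. We tune $v$ so that $\Gamma\,\mathrm{Jac}(w)$ is as close to $B_{R}$ as the persistence of the sinks requires. The Jacobian is evaluated with the data of that tangency, which differ from $(X_w,Y_w,t_w)$ by $O(\kappa^n)$.

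The coarse adjustment and the choice of sign are provided by (2). For the fine adjustment, Dirichlet's principle gives at each $t$ integers $(j,j^{\prime})\neq(0,0)$, bounded in terms of the required accuracy, for which $j\tilde e_{k}(t)+j^{\prime}\tilde e_{k^{\prime}}(t)$ is as small as needed. By (3), none of these finitely many combinations vanishes identically. Let $\mathcal{E}_{R}$ be the finite set of their zeros in $\overline{\mathcal T}$. On $\mathcal{K}$ they are bounded away from zero. In place of $b^{0}$ and $b^{1}$ use the two concatenations of $|j|$ blocks with index $k$ and $|j^{\prime}|$ blocks with index $k^{\prime}$ whose exchange realizes this combination. The tuning then succeeds with a number of extra letters that is bounded uniformly on $\mathcal{K}$. In particular $\partial_{Z}\mathcal{B}_{w}=O(A)$.

Now let $\xi=X-X_{w}$, $\eta=Y-Y_{w}$ and $\bar\xi=\bar X-X_{w}$ be $O(A)$, and let $t-t_{w}=O(A^{2})$. We have $W_{\bar X}=-A(1+o(1))$ and $W_{Y}=(\partial_{Z}\Psi+o(1))\,A\,\mathrm{Jac}(w)$. The return map becomes
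\[
A\bar\xi=V_{w}(t)+\tfrac{1}{2}W_{XX}\,\xi^{2}+W_{Y}\,\eta+o(A^{2}),\qquad\bar\eta=\partial_{X}g_{2}\,\xi+o(A).
\]
Put $\xi=-2Ax/W_{XX}$ and $\eta=-2A\,\partial_{X}g_{2}\,y/W_{XX}$. Then, uniformly on bounded complex sets and hence in $C^{1}$,
\[
(\bar x,\bar y)=H_{M,B}(x,y)+o(1),\qquad M=-\frac{W_{XX}V_{w}(t)}{2A^{2}},\qquad B=\Gamma\,\mathrm{Jac}(w).
\]
The derivative $V_{w}^{\prime}$ is bounded away from $0$ and $\infty$. So $M$ is close to $M_{R}$ on an interval of length of order $A^{2}\geq10^{-2P}$, at distance $O(\kappa^{n})$ from $t_{0}$. There the return map has the sinks of Theorem 1.

If $r^{\prime}$ is small, the $\Phi$-orbits of these sinks enter $\{|X|<r^{\prime}\}$ exactly at the multiples of $P$, because the letters and the rest of the critical orbit stay away from $X=0$. The sinks are therefore distinct and their periods are $pP$. This proves the claim with $\gamma=\frac{1}{2}\nu\log(1/\kappa)$.

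\medskip
\textit{Fifth step}: Nesting the windows

Choose $J$ with $2^{J}\gamma\geq20$, and put $P_{j}=2^{N_{0}+jJ}$ with $N_{0}$ large. In the given subinterval of $\mathcal{T}$, start with a closed window of length $e^{-5P_{0}}$ that avoids $\mathcal{E}_{1}$. In each window of generation $j$, of length $e^{-5P_{j}}\geq e^{-\gamma P_{j+1}/4}$, mark $\lfloor e^{\gamma P_{j+1}/2}\rfloor$ equally spaced interior points. Their spacing is much larger than $e^{-\gamma P_{j+1}}$. The claim attaches to each point a window of generation $j+1$, with $P=P_{j+1}$. These windows lie inside their parent and are separated by at least half the spacing.

Begin with $R=1$. To pass from $R$ to $R+1$, discard at some late generation the windows that meet $\mathcal{E}_{R+1}$. Each parent loses fewer than half of its children. The remaining windows form a compact set $\mathcal{K}$ disjoint from $\mathcal{E}_{R+1}$. Continue with $R$ until $P_{j}$ exceeds the threshold of the claim for $(R+1,\mathcal{K})$, and then use $R+1$. Thus generation $j$ is built with a value $R_{j}$, and $R_{j}\rightarrow\infty$.

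Let $t$ belong to a window of every generation. Given $q$ and $k$, choose $i_{0}$ such that $K(q2^{i})\geq k$ for $i\geq i_{0}$. Every large $n$ can be written as $N_{0}+jJ+i$ with $i_{0}\leq i<i_{0}+J$, and then $q2^{i}\leq R_{j}$. So $\Phi_{t}$ has at least $k$ sinks of period $q2^{i}P_{j}=q2^{n}$. This is property (S).

Finally, suppose that each interval of generation $j-1$ of a Cantor set contains at least $m_{j}$ intervals of generation $j$, with gaps at least $\epsilon_{j}$, decreasing in $j$. Its Hausdorff dimension is then at least $\liminf\log(m_{1}\cdots m_{j})/(-\log(m_{j+1}\epsilon_{j+1}))$ (\cite{Falconer}, Example 4.6). Here $m_{j}$ is of order $e^{\gamma P_{j}/2}$ and $m_{j+1}\epsilon_{j+1}$ is of order $e^{-5P_{j}}$. The dimension is at least $d_{0}=\gamma/10$. $\Box$

\section{Two coupled quadratic maps}

The system of \cite{CVS} \cite{VM}, with the map parameter left free, is
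\begin{equation}
\begin{array}{c}
\bar x_{1}=1-\mu\left((1-c)x_{1}+cx_{2}\right)^{2}\\
\bar x_{2}=1-\mu\left(cx_{1}+(1-c)x_{2}\right)^{2}
\end{array}
\label{system}
\end{equation}

\textbf{Theorem 3} For every $\eta>0$ there is $c_{0}>0$ such that, for every $c$ with $0<|c|<c_{0}$, there is an interval $I_{c}\subset(\mu_{*},\mu_{*}+\eta)$ with the following property. Every subinterval of $I_{c}$ contains a set of Hausdorff dimension at least $d_{0}$ of values $\mu$ for which, for every $q\geq1$, the number of sinks of (\ref{system}) of period $q2^{n}$ tends to infinity with $n$. Here $d_{0}>0$ is the absolute constant of Theorem 2.

In particular, for each of these $\mu$ there is an $N$ such that (\ref{system}) has sinks of all periods $2^{n}$ with $n>N$.

\textbf{Proof}:

The two maps will follow the same long superstable cycle, one of them ahead of the other. The cycle is chosen, as a function of $c$, so that the coupling shifts their renormalized parameters apart by the amount $d$. The return map then satisfies (\ref{hyp}).

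In the variables $z_{1}=\mu((1-c)x_{1}+cx_{2})$ and $z_{2}=\mu(cx_{1}+(1-c)x_{2})$ the system reads
\[
\bar z_{1}=(1-c)f_{\mu}(z_{1})+cf_{\mu}(z_{2}),\qquad\bar z_{2}=cf_{\mu}(z_{1})+(1-c)f_{\mu}(z_{2}).
\]

\textit{First step}: The cycles

Assume $\eta<1/2$, and apply Lemma 1 at a band-merging parameter in $(\mu_{*},\mu_{*}+\eta)$, with the sign of $\phi$ chosen so that $\rho<0$. This gives $a_{0}\in(\mu_{*},\mu_{*}+\eta)$, a landing time $T$ and letters $+,-,s$, unrelated to those of Sect.~5. We may require that $|\phi_{s}^{\prime}|>e^{-\chi\ell_{s}/8}$, where $\chi=-\ell^{-1}\log|\rho|$.

Let $p$ be a large power of two. Consider the words $w=+^{n}v+^{n}$ of duration $p-T$, with $n=\lfloor p/16\ell\rfloor$ and $v$ as in the tuning procedure. Moving the critical point to $\phi_{w}(0)$ gives a parameter $a_{w}$, exponentially close to $a_{0}$, with a superstable cycle $\xi_{j}=f_{a_w}^{j}(0)$ of period $p$. Except for $\xi_{0}=0$, its points stay uniformly away from $0$.

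From now on $D_{j}$ refers to this cycle, and $\Lambda=D_{p}$. For $1\leq j\leq j^{\prime}\leq p$ the ratio $|D_{j^{\prime}}/D_{j}|$ grows uniformly exponentially in $j^{\prime}-j$. Also $\log|\Lambda|=\log|D_{T}|+L(w)+o(1)$, with the right side computed at $a_{0}$.

The two extremes of the tuning procedure are $L=\chi p+O(1)$ and $L\leq\chi p/4+O(1)$. Hence $\log|\Lambda|$ can be tuned to any value in $[0.3\chi p,\,0.9\chi p]$. As $p$ runs over the powers of two these intervals overlap. So \textit{every large value of $\log|\Lambda|$ is attained, with any prescribed accuracy, by a cycle whose period is a power of two.}

\medskip
\textit{Second step}: The phase shift

For a fixed shift $\theta=i\ell\geq T$ define
\[
\Delta=\sum_{j=1}^{p}\frac{\xi_{j+\theta}-\xi_{j-\theta}}{D_{j}},\qquad
\Sigma_{1}=\sum_{j=1}^{p-\theta}(f^{\theta})^{\prime}(\xi_{j}),\qquad
\Sigma_{2}=\sum_{j=1}^{\theta}\frac{1}{D_{j}\,(f^{\theta-j})^{\prime}(\xi_{j-\theta})}.
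\]
We must choose $\theta$ so that none of these sums degenerates.

As $p\rightarrow\infty$, $\Delta$ and $\Sigma_{2}$ converge to the corresponding sums along a limit orbit of $f_{a_{0}}$. This orbit lands on the cycle $\pi_{j}=f^{j}(x_{+})$ in the future and satisfies $\xi_{-k\ell}=\phi^{k}(0)$ in the past. Let $\Gamma_{j}=(f^{j})^{\prime}(x_{+})$. For $j\geq T$ the ratio $D_{j}/\Gamma_{j}$ is a constant $E\neq0$. For $j\geq1$ we have $\xi_{j+\theta}=\pi_{j}$. In the Koenigs coordinate one finds, for $1\leq j\leq\theta$,
\[
\xi_{j-\theta}-\pi_{j}=\Gamma_{j}\rho^{i}h(0)(1+\epsilon_{j}),\qquad\frac{1}{(f^{\theta-j})^{\prime}(\xi_{j-\theta})}=\Gamma_{j}\rho^{i}h^{\prime}(0)(1+\epsilon_{j}^{\prime}),
\]
with $\epsilon_{j},\epsilon_{j}^{\prime}=O(|\rho|^{(\theta-j)/\ell})$. The terms of $\Delta$ with $j>\theta$ add up to $O(|\rho|^{i})$. The limits are therefore
\[
\Delta_{\infty}=-\rho^{i}\left(\frac{\theta h(0)}{E}+O(1)\right),\qquad\Sigma_{2,\infty}=\rho^{i}\left(\frac{\theta h^{\prime}(0)}{E}+O(1)\right),
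\]
with $O(1)$ independent of $i$. Since $h$ is univalent and $x_{+}\neq0$, both $h(0)$ and $h^{\prime}(0)$ are non-zero. So both limits are non-zero for large $i$, and the sign of $\Delta_{\infty}$ alternates with $i$.

Consider $\Sigma_{1}$. Except for a number of indices bounded independently of $p$, the segment $\xi_{j},\ldots,\xi_{j+\theta}$ lies deep inside a run of letters $+$, or inside the run of letters $s$. The first case accounts for at least $p/9$ indices, and there $\rho^{i}(f^{\theta})^{\prime}(\xi_{j})\in[1/2,2]$. In the second case $|(f^{\theta})^{\prime}(\xi_{j})|\leq Ce^{\chi\theta/7}$, with $C$ independent of $\theta$. Since $|\rho|^{-i}=e^{\chi\theta}$, it follows that $|\Sigma_{1}|\asymp p$ for each fixed large $i$.

Fix a large $i$, with parity chosen according to the sign of $c$, so that $c\Delta_{\infty}<0$. Let $\delta>0$ be small. By the first step, for every sufficiently small $|c|$ there is a cycle with
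\begin{equation}
|c\Lambda^{2}\Delta+d|<\delta .
\label{offset}
\end{equation}
Then $|c|\asymp\Lambda^{-2}$ and $p\asymp\log|\Lambda|$. Below, $o(1)$ refers to $c\rightarrow0$.

\medskip
\textit{Third step}: The return map

Let $\sigma_{j}=D_{j}/\Lambda^{2}$ for $1\leq j\leq p$, extended with period $p$. Then $\sum|\sigma_{j}|=O(1/\Lambda)$ and $\sum|\sigma_{j}|^{-1}=O(\Lambda^{2})$, the sums being over one period. Let $\mu=a_{w}+m$ with $m=O(\Lambda^{-2})$. At time $j$ write
\[
z_{1}=\xi_{j}+\sigma_{j}U_{j},\qquad z_{2}=\xi_{j+\theta}+\sigma_{j+\theta}V_{j}.
\]
In these scaled variables the uncoupled step from phase $j-1$ to phase $j$ is
\[
F_{1}(U)=\frac{m}{\sigma_{1}}-U^{2},\qquad F_{j}(U)=\frac{m}{\sigma_{j}}+U+\frac{\sigma_{j-1}}{2\xi_{j-1}}U^{2}\quad(2\leq j\leq p).
\]
With $q_{j}=\sigma_{j+\theta}/\sigma_{j}$ and indices modulo $p$, the coupled step is exactly
\begin{equation}
\begin{array}{l}
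U_{j}=(1-c)F_{j}(U_{j-1})+cq_{j}F_{j+\theta}(V_{j-1})+c(\xi_{j+\theta}-\xi_{j})/\sigma_{j}\\[2pt]
V_{j}=(1-c)F_{j+\theta}(V_{j-1})+cq_{j}^{-1}F_{j}(U_{j-1})+c(\xi_{j}-\xi_{j+\theta})/\sigma_{j+\theta}
\end{array}
\label{step}
\end{equation}
For $1\leq j\leq p-\theta$, $q_{j}=(f^{\theta})^{\prime}(\xi_{j})$ is bounded above and below in modulus. For $j=p-\theta+k$ with $1\leq k\leq\theta$, $q_{j}^{-1}$ is $\Lambda$ times the $k$-th term of $\Sigma_{2}$. Hence $\sum|q_{j}|=O(p)$ and $\sum|q_{j}|^{-1}=O(\Lambda)$.

The constant terms in (\ref{step}) have a bounded absolute sum over a period. Apart from these terms and from the single fold $F_{1}$ in each component, all the deviations from the identity add up to $O(1/\Lambda)$ on bounded sets. By induction on $j$, bounded complex initial data stay bounded during one period.

Put $U=U_{0}$, and let $X$ be $V_{0}$ plus the constant terms that the second component receives before its fold:
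\[
X=V_{0}+\sum_{j=\theta+1}^{p}\frac{m+c(\xi_{j-\theta}-\xi_{j})}{\sigma_{j}} .
\]
After $p$ steps, uniformly on bounded complex sets,
\begin{equation}
\bar U=t^{\prime}-U^{2}+o(1),\qquad\bar X=t-X^{2}+o(1),
\label{product}
\end{equation}
where
\[
t^{\prime}=\Lambda^{2}\sum_{j=1}^{p}\frac{m+c(\xi_{j+\theta}-\xi_{j})}{D_{j}},\qquad t=\Lambda^{2}\sum_{j=1}^{p}\frac{m+c(\xi_{j-\theta}-\xi_{j})}{D_{j}} .
\]
By (\ref{trans}), $\sum_{j\leq p}1/D_{j}\rightarrow Q\neq0$. So $t$ is a non-constant real affine function of $\mu$, and bounded $t$ corresponds to $m=O(\Lambda^{-2})$. We use $t$ as the parameter. By (\ref{offset}), $t^{\prime}=t+c\Lambda^{2}\Delta$ is within $\delta$ of $t-d$.

The cross derivatives are needed more precisely. The Jacobian matrix of (\ref{step}) is
\[
\begin{pmatrix}1-c&cq_{j}\\ cq_{j}^{-1}&1-c\end{pmatrix}
\begin{pmatrix}F_{j}^{\prime}&0\\ 0&F_{j+\theta}^{\prime}\end{pmatrix}.
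\]
Expand the product of the $p$ matrices as a sum over paths that switch between the two components. A stretch without switches has bounded weight, equal to $1+o(1)$ if it contains no fold. The fold of the first component occurs at $j=1$ and has derivative $-2U$. The fold of the second occurs at $j=p-\theta+1$.

A path with a single switch from the second component to the first, at a time $j\leq p-\theta$, meets no fold and has weight $cq_{j}(1+o(1))$. Later switches contribute $O(c/\Lambda)$. A path with a single switch from the first component to the second, at a time $j>p-\theta$, meets only the first fold and has weight $cq_{j}^{-1}(-2U+o(1))$. Earlier switches contribute $O(cp)$ in total. Each further pair of switches costs a factor $O(c^{2}p\Lambda)=o(1)$. Since $|\Sigma_{1}|\asymp p$ and $\Sigma_{2}$ has a non-zero limit,
\begin{equation}
\partial_{X}\bar U=c\Sigma_{1}(1+o(1)),\qquad\partial_{U}\bar X=c\Lambda\Sigma_{2}(-2U+o(1)).
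\label{cross}
\end{equation}

\textit{Fourth step}: Reduction to the skew product

By (\ref{product}), and because $\lambda(t)\neq1$, the map $U\mapsto\bar U(U,0)$ has a fixed point $U_{*}(t)=-\lambda(t)/2+O(\delta)+o(1)$. It is holomorphic in $t$ and real for real $t$. Put
\[
U=U_{*}(t)+c\Sigma_{1}Z,\qquad\beta=c^{2}\Lambda\Sigma_{1}\Sigma_{2}\neq0 .
\]
Since $c\Sigma_{1}\rightarrow0$, (\ref{product}) and (\ref{cross}) give on $\Omega$, up to errors $O(\delta)+o(1)$,
\[
\bar X=t-X^{2},\qquad\bar Z=\lambda(t)Z+X,\qquad\beta^{-1}\partial_{Z}\bar X=\lambda(t).
\]
Choosing first $\delta$ and then $c_{0}$ small, (\ref{hyp}) holds for all $0<|c|<c_{0}$, and Theorem 2 applies to the return map. Let $I_{c}$ be the interval of $\mu$ that corresponds to $\mathcal{T}$. It tends to $a_{0}$ as $c\rightarrow0$, so it lies in $(\mu_{*},\mu_{*}+\eta)$. The affine change of parameter preserves Hausdorff dimension.

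Along the orbits found, $z_{1}$ is close to $0$ exactly at the multiples of $p$. Distinct sinks of the return map therefore give distinct sinks of (\ref{system}), with periods multiplied by $p$. Since $p$ is a power of two, property (S) is preserved. These sinks lie in $[-1,1]^{2}$, because $\bar x_{i}=1-z_{i}^{2}/\mu$ and $|z_{i}|\leq\mu+o(1)$. $\Box$
\medskip

Letting $\eta$ decrease with $c$, one obtains parameters $\mu(c)\rightarrow\mu_{*}$ with property (S). Since each sink persists under perturbation, the parameters with infinitely many sinks are also residual in $I_{c}$. The constants $c_{0}$ and $d_{0}$ have not been computed, and the proof gives no information on Lebesgue measure. The sinks found here are not continuations of the orbits of the period-doubling cascade. They owe their existence to the chaotic dynamics just above $\mu_{*}$, which is why the argument does not reach the accumulation point itself.

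\end{document}
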